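\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\tS}{\tilde{\mathcal{S}}_s}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Recurrence and the strongly static set]{Recurrence and the strongly static set of contact Hamiltonian systems: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ni and Wang placed the strongly static set of a contact Hamiltonian system between the recurrent part of the Ma\~n\'e set and the non-wandering part of the Aubry set. We give a short proof of their theorem, based on one open transitive relation on $M\times\R$. The same relation yields their theorems on minimal forward weak KAM solutions and on transitive orbits. An explicit example on the two-torus shows that the recurrent points must be taken inside the Ma\~n\'e set, as they are in the original proof: with the Birkhoff center of the whole flow, one inclusion of the printed statement is false.
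\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Aubry-Mather theory was extended to conformally symplectic systems in \cite{MS}, and to contact Hamiltonians that are increasing or non-decreasing in the contact variable in \cite{WWY2,WWY4}. In the contact setting the Aubry set can contain wandering orbits. A smaller invariant set, the strongly static set, was defined in \cite{WWY4}. Ni and Wang \cite{NW} proved that it is non-wandering and contains the recurrent semi-static orbits, which is a contact counterpart of Ma\~n\'e's results on minimizing orbits \cite{Mn,CDI}. They also related this set to the forward weak KAM solutions. For other variational constructions of orbits of contact systems, see \cite{JYZ}.

\subsection{Basic assumptions}

Throughout, $M$ is a closed connected Riemannian manifold, and $H:T^*M\times\R\to\R$ is a $C^3$ function subject to the hypotheses of \cite{NW}:
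\begin{itemize}
\item[\textbf{(H1)}] $\partial^2_{p}H(x,p,u)$ is everywhere positive definite;
\item[\textbf{(H2)}] $p\mapsto H(x,p,u)$ is superlinear for each $(x,u)$;
\item[\textbf{(H3)}] $0\le\partial_uH\le\lambda$ for some constant $\lambda>0$;
\item[\textbf{(A)}] $\inf_{\varphi\in C^\infty(M,\R)}\sup_{x\in M}H(x,D\varphi(x),c)=0$ for some $c\in\R$.
\end{itemize}
We write $\Phi_t$ for the local flow of
\begin{equation}\label{CH}\tag{CH}
\dot x=\partial_pH,\qquad \dot p=-\partial_xH-(\partial_uH)\,p,\qquad \dot u=p\cdot\partial_pH-H.
\end{equation}

\subsection{Aims, obstructions and contributions}

Our aim is a simpler proof of \cite[Theorem 1]{NW}. The proof given there, which is the only one we know, works with the potentials and barriers obtained from the action functions by taking extrema and limits in time. It has to overcome two obstructions.
\begin{itemize}
\item[(1)] To use recurrence, it passes to the limit inside a Ma\~n\'e potential. This calls for a Lipschitz estimate on the potential, hence for a short-time blow-up estimate and for bounds that are uniform in time \cite[Appendix A.2]{NW}. It also uses the theorem of \cite{WWY4} that each semi-static curve lies on the graph of a weak KAM solution.
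\item[(2)] To obtain non-wandering points, it describes static and strongly static curves by barriers, using the large-time convergence theorem of \cite{SWY}. It then shows that limits of long minimizers are one-sided semi-static, and applies a graph property \cite[Sections 4, 5.3 and Appendix A.1]{NW}.
\end{itemize}

We retain only the strict inequality $h_{x,u}(y,t)<v$ for the action function, and regard it as a relation between the points $(x,u)$ and $(y,v)$. Its union over $t>0$ is open simply because it is a union of open sets. Our contributions are as follows.
\begin{itemize}
\item As to (1), openness replaces all the estimates. Strong staticity of a backward recurrent semi-static orbit takes three lines (Lemma \ref{rec}).
\item As to (2), we round off a corner at each end of a long minimizer and get an immediate contradiction (Lemma \ref{crit}). Barriers, the convergence theorem and one-sided semi-static curves are not needed.
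\item The other two theorems of \cite{NW} follow from the same lemmas in about a page.
\item The printed statement of \cite[Theorem 1]{NW} does not say that the recurrent points are to be taken in the Ma\~n\'e set. We show that it is false without this restriction (Proposition \ref{example}).
\end{itemize}

The plan of finding transitive orbits among long minimizers comes from \cite{NW}, and rounding off corners is classical. Our relation is modelled on the chronological relation of Lorentzian geometry, from which we borrow the word ``achronal'' and the pattern of Lemma \ref{rules}; see \cite{Pen}. Causality was linked with classical weak KAM theory by Minguzzi \cite{Mi2}, and Lemma \ref{rec} has a Lorentzian analogue in \cite[Theorem 3.9]{Mi1}.

\section{Statement of main results}

\subsection{Notions and notations}

An \emph{orbit} is a solution $X(t)=(x(t),p(t),u(t))$ of \eqref{CH} on an interval. It is \emph{complete} if the interval is $\R$. For a point $X=(x,p,u)$ we put $X(t):=\Phi_t(X)$ and $\bar X:=(x,u)$. The \emph{trace} of an orbit is the set of the points $\bar X(t)\in M\times\R$. For $a=(x,u)$ we write $a+\eps:=(x,u+\eps)$.

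\subsubsection{Action functions and weak KAM solutions}
Let $L(x,\dot x,u)$ be the Legendre transform of $H$ in $p$. Then $-\lambda\le\partial_uL\le0$, and along every orbit
\begin{equation}\label{along}
\dot u=L(x,\dot x,u),\qquad p=\partial_{\dot x}L(x,\dot x,u).
\end{equation}
For $a=(x,u)$, the action function $h_a=h_{x,u}$ of \cite{WWY} is defined implicitly on $M\times(0,+\infty)$ by
\begin{equation}\label{ivp}
h_a(y,t)=u+\inf_\gamma\int_0^tL\big(\gamma(\tau),\dot\gamma(\tau),h_a(\gamma(\tau),\tau)\big)\,d\tau,
\end{equation}
where $\gamma:[0,t]\to M$ runs over the Lipschitz curves from $x$ to $y$. The dual action function $h^b=h^{y,v}$, for $b=(y,v)$, is characterized by
\begin{equation}\label{dual}
h^{y,v}(x,t)=u\iff h_{x,u}(y,t)=v.
\end{equation}
For $\varphi\in C(M,\R)$ and $t>0$, put
\begin{equation}\label{semi}
T^-_t\varphi(x):=\min_{y\in M}h_{y,\varphi(y)}(x,t),\qquad T^+_t\varphi(x):=\max_{y\in M}h^{y,\varphi(y)}(x,t).
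\end{equation}
The backward (resp.\ forward) weak KAM solutions of $H(x,Du,u)=0$ are the common fixed points of the operators $T_t^-$ (resp.\ $T_t^+$). They form the set $\cS_-$ (resp.\ $\cS_+$). The elements of $\cS_-$ are the viscosity solutions, and (A) is equivalent to $\cS_-\ne\emptyset$. For these descriptions see \cite{SWY,WWY1,WWY2}.

\subsubsection{Action minimizing objects}
An orbit on $[s,t]$ is \emph{minimizing} if $u(t)=h_{\bar X(s)}(x(t),t-s)$. A complete orbit is \emph{globally minimizing} if it is minimizing on every $[s,t]$ with $s<t$.

\begin{definition}\label{defs}
For a globally minimizing orbit, consider the identities
\begin{align}
u(t)&=\inf_{\tau>0}h_{\bar X(s)}(x(t),\tau),\label{st}\\
u(s)&=\sup_{\tau>0}h^{\bar X(t)}(x(s),\tau).\label{sst}
\end{align}
The orbit is semi-static if \eqref{st} holds for all $s\le t$, static if \eqref{st} holds for all $s,t\in\R$, and strongly static if \eqref{sst} holds for all $s,t\in\R$.
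\end{definition}

In \cite{NW} these notions are phrased for the curves $(x(\cdot),u(\cdot))$, which lift to orbits by \eqref{along}. The \emph{Ma\~n\'e set} $\tN$ is the union of the semi-static orbits, and the \emph{Aubry set} $\tA\subseteq\tN$ is the union of the static ones. The \emph{strongly static set} $\tS$ is the closure of the union of the strongly static orbits. The \emph{Mather set} $\tM$ is the closure of the union of the supports of the invariant Borel probability measures supported in $\tN$. Its projection to $M$ is denoted by $\mathcal M$.

\subsubsection{Recurrence and transitive orbits}
A point $X$ is \emph{forward} (resp.\ \emph{backward}) \emph{recurrent} if $X(\tau_n)\to X$ for some sequence $\tau_n\to+\infty$ (resp.\ $-\infty$). Our results hold whether $\tR$ denotes the set of forward recurrent points, the set of backward recurrent points, their union or their intersection.

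We write $X_1\rightsquigarrow X_2$ if there are points $Y_n\to X_1$ and times $t_n\to+\infty$ with $Y_n(t_n)\to X_2$. There is then a transitive orbit from $X_1$ to $X_2$ in the sense of \cite{NW}, where $t_n\to+\infty$ is not required. The \emph{non-wandering set} is the closed set $\tO:=\{X\mid X\rightsquigarrow X\}$.

\subsection{Main results}

\begin{theorem}[\bf Topological dynamics around the Aubry set]\label{T1}
Under (H1)--(H3) and (A),
\[
\emptyset\ne\tM\subseteq\cl(\tN\cap\tR)\subseteq\tS\subseteq\tA\cap\tO=\tN\cap\tO.
\]
\end{theorem}

In \cite[Theorem 1]{NW} the set between $\tM$ and $\tS$ is printed as $\tN\cap\cl(\tR)$. If the recurrent points there are those of the flow restricted to the closed set $\tN$, this is our set $\cl(\tN\cap\tR)$. This is also the set treated in \cite[Section 5.2]{NW}, where the argument starts from a point of $\tN\cap\tR$ and ends by taking closures.

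If all recurrent points of $T^*M\times\R$ are allowed, then $\cl(\tR)\subseteq\tO$, and Theorem \ref{T1} still gives
\[
\tM\subseteq\tN\cap\cl(\tR)\subseteq\tA\cap\tO.
\]
The only printed inclusion that remains is $\tN\cap\cl(\tR)\subseteq\tS$. It is false, even under the stronger hypothesis
\begin{itemize}
\item[\textbf{(H3')}] $0<\partial_uH\le\lambda$ for some constant $\lambda>0$.
\end{itemize}

\begin{proposition}\label{example}
On the two-torus there is a smooth Hamiltonian satisfying (H1), (H2), (H3') and (A) for which some point of $\tN\setminus\tS$ is a limit of periodic points of $\Phi_t$.
\end{proposition}

Under (H3') the set $\cS_-$ has a single element $u_-$. We order $\cS_+$ pointwise. The next two results are \cite[Theorems 2 and 3]{NW}.

\begin{theorem}[\bf Minimal forward weak KAM solutions]\label{T2}
Assume (H1), (H2), (H3') and (A). Then $\cS_+$ has minimal elements. Every maximal totally ordered subset of $\cS_+$ has a least element $u^*$, and there is $x_0\in\mathcal M$ such that, for all $x\in M$,
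\[
u^*(x)=\inf\{v(x)\mid v\in\cS_+,\ v(x_0)=u_-(x_0)\}=\limsup_{t\to+\infty}h^{x_0,u_-(x_0)}(x,t).
\]
\end{theorem}

\begin{theorem}[\bf Existence of transitive orbits]\label{T3}
Assume (H1), (H2), (H3') and (A). Let $X_1=(x_1,p_1,u_1)\in\tA$ and $X_2=(x_2,p_2,u_2)\in\tS$. If every $v\in\cS_+$ that agrees with $u_-$ at $x_2$ also agrees with $u_-$ at $x_1$, then $X_1\rightsquigarrow X_2$.
\end{theorem}

Section \ref{S3} introduces the relation, and Section \ref{S4} uses it to construct transitive orbits. Theorem \ref{T1} is proved in Section \ref{S5}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S6}. The example is in Appendix \ref{App}.

\section{Preliminaries}\label{S3}

\subsection{Action functions}

Apart from $\cS_-\ne\emptyset$, the proof of Theorem \ref{T1} needs only the following finite-time facts about contact systems. They are proved in \cite{WWY,WWY1}; see in particular \cite[Lemma 2.1, Propositions 3.2--3.4 and Theorem 3.1]{WWY1}.

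\begin{proposition}\label{facts}\
\begin{itemize}
\item[(1)] The infimum in \eqref{ivp} is attained. Each minimizer $\gamma$ is $C^1$, and there is an orbit on $[0,t]$ with $\bar X(0)=a$ and $\bar X(\tau)=(\gamma(\tau),h_a(\gamma(\tau),\tau))$ for $\tau>0$.
\item[(2)] For fixed $t$, and $a$ in a compact set, the orbits in (1) stay in one compact subset of $T^*M\times\R$.
\item[(3)] Every orbit on $[0,t]$ satisfies $h_{\bar X(0)}(x(t),t)\le u(t)$.
\item[(4)] The functions $h_{x,u}(y,t)$ and $h^{x,u}(y,t)$ are strictly increasing in $u$, and locally Lipschitz in $(x,u,y,t)$ for $t>0$.
\item[(5)] (Markov property.) For $s,t>0$,
\[
h_a(z,s+t)=\inf_{y\in M}h_{y,h_a(y,s)}(z,t),\qquad h^a(z,s+t)=\sup_{y\in M}h^{y,h^a(y,s)}(z,t).
\]
\end{itemize}
\end{proposition}

\subsection{An open relation}

For $a=(x,u)$, $b=(y,v)$ and $t>0$, define
\[
a\prec_tb\iff h_a(y,t)<v\iff u<h^b(x,t).
\]
The two inequalities are equivalent by \eqref{dual} and monotonicity. Define $a\preceq_tb$ by the corresponding weak inequalities, and write $a\prec b$ if $a\prec_tb$ for some $t>0$. A set $\Gamma\subseteq M\times\R$ is \emph{achronal} if there are no $a,b\in\Gamma$, distinct or not, with $a\prec b$. By \eqref{semi}, the graph $\Gamma_v$ of any $v\in\cS_-\cup\cS_+$ is achronal.

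\begin{lemma}\label{rules}
Let $\eps>0$.
\begin{itemize}
\item[(R1)] The relation $\prec$ is an open subset of $(M\times\R)^2$.
\item[(R2)] Along any orbit, for $s<t$,
\[
\bar X(s)\preceq_{t-s}\bar X(t),\qquad \bar X(s)-\eps\prec\bar X(t),\qquad \bar X(s)\prec\bar X(t)+\eps.
\]
\item[(R3)] If $a\preceq_sb\preceq_tc$, then $a\preceq_{s+t}c$, strictly if either hypothesis is strict. In particular $\prec$ is transitive, and along an orbit $a\prec\bar X(s)$ implies $a\prec\bar X(t)$ for all $t\ge s$.
\item[(R4)] If $a\prec b$, then $a+\eps\prec b+\eps$.
\item[(R5)] Let $X$ be an orbit on $[-1,0]$ and $Y$ an orbit on $[0,1]$. If $\bar X(0)=\bar Y(0)$ but $X(0)\ne Y(0)$, then $\bar X(-1)\prec\bar Y(1)$.
\item[(R6)] Restrictions of minimizing orbits are minimizing. If $X_n$ are minimizing orbits on a compact interval $I$, and $u_n(t_0)$ is bounded for some $t_0\in I$, then a subsequence converges uniformly to an orbit on $I$.
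\end{itemize}
\end{lemma}

\begin{proof}
(R1) and (R2) follow from Proposition \ref{facts}(3),(4). For (R3), with $b=(y,v)$ and $c=(z,w)$, the Markov property and monotonicity give
\[
h_a(z,s+t)\le h_{y,h_a(y,s)}(z,t)\le h_b(z,t)\le w,
\]
and a strict hypothesis makes one of the last two inequalities strict.

For (R4), insert a minimizer for $h_a(y,t)$ into formula \eqref{ivp} for $h_{a+\eps}(y,t)$. Since $h_{a+\eps}\ge h_a$ and $\partial_uL\le0$, we get $h_{a+\eps}(y,t)\le h_a(y,t)+\eps$.

Now let $c=(\gamma,u):[0,T]\to M\times\R$ be a continuous curve obtained by projecting one orbit, or two consecutive orbits, and suppose that $c(0)\not\prec_Tc(T)$. By (R2) and (R3), $c(s)\preceq_{t-s}c(t)$ for all $s<t$, and none of these relations is strict. Thus $u(t)=h_{c(s)}(\gamma(t),t-s)$. Taking $s=0$ and using \eqref{along}, we see that $\gamma$ attains the infimum in \eqref{ivp}. Hence $\gamma$ is $C^1$, so the momentum has no jump. This proves (R5).

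The same argument shows that a minimizing orbit on $I=[0,T]$ has minimizing restrictions and is one of the orbits of Proposition \ref{facts}(1). In (R6) the values $u_n(0)$ are bounded, because $u_n(0)=h^{\bar X_n(t_0)}(x_n(0),t_0)$ if $t_0>0$. We conclude by Proposition \ref{facts}(2) and the Arzel\`a--Ascoli theorem.
\end{proof}

Definition \ref{defs} now takes the following form.

\begin{lemma}\label{dict}
A complete orbit is
\begin{itemize}
\item[(1)] semi-static if and only if its trace is achronal;
\item[(2)] static if and only if it is semi-static and $\bar X(s)\prec\bar X(t)+\eps$ for all $s,t\in\R$ and $\eps>0$;
\item[(3)] strongly static if and only if it is semi-static and $\bar X(s)-\eps\prec\bar X(t)$ for all $s,t\in\R$ and $\eps>0$.
\end{itemize}
Moreover, $\tN$ is closed.
\end{lemma}

\begin{proof}
Put $a=\bar X(s)$ and $b=\bar X(t)$. Identity \eqref{st} says that $a\not\prec b$ and that $a\prec b+\eps$ for all $\eps>0$. Identity \eqref{sst} says that $a\not\prec b$ and that $a-\eps\prec b$ for all $\eps>0$. So (2) and (3) follow from (1).

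If $a\prec b$, then by (R3) we may increase $t$ until $t>s$, so the orbit is not semi-static. Conversely, let the trace be achronal. By (R2), the orbit is globally minimizing and \eqref{st} holds for $s<t$. For $s=t$ we need $a\prec a+\eps$, which is true for every $a=(x,u)$. Indeed, $h_a(x,\tau)$ is bounded below for $\tau\le1$, since $\dot u\ge\min L(\cdot,\cdot,0)-\lambda|u|$ along orbits. The constant curve in \eqref{ivp} therefore gives $h_a(x,\tau)\le u+C\tau$ for $\tau\le1$ and some constant $C$.

Finally, the orbit of a limit of points of $\tN$ is complete by (R6), and its trace is achronal by (R1).
\end{proof}

\section{A technical lemma}\label{S4}

The following lemma takes the place of \cite[Lemma 4.1]{NW}.

\begin{lemma}[Transitive criterion]\label{crit}
Let $X_1=(x_1,p_1,u_1)$ and $X_2$ have complete orbits whose traces lie in one achronal set $\Gamma$. Suppose that there are $b_n\in\Gamma$ and $t_n\to+\infty$ with
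\[
b_n\to\bar X_2,\qquad h^{b_n}(x_1,t_n)\to u_1.
\]
Then $X_1\rightsquigarrow X_2$.
\end{lemma}

\begin{proof}
By \eqref{dual} and Proposition \ref{facts}(1), there is a minimizing orbit $Y_n$ on $[0,t_n]$ with $\bar Y_n(0)=(x_1,h^{b_n}(x_1,t_n))$ and $\bar Y_n(t_n)=b_n$. By (R6) we may assume that $Y_n$ converges on $[0,1]$ to an orbit $Y$, and that $Y_n(t_n+\cdot)$ converges on $[-1,0]$ to an orbit $Z$. Then $\bar Y(0)=\bar X_1$ and $\bar Z(0)=\bar X_2$. We must show that $Y(0)=X_1$ and $Z(0)=X_2$.

Suppose $Y(0)\ne X_1$. By (R5), $\bar X_1(-1)\prec\bar Y(1)$. By (R1), $\bar X_1(-1)\prec\bar Y_n(1)$ for large $n$. By (R3), $\bar X_1(-1)\prec b_n$, which is impossible because $\Gamma$ is achronal.

Suppose $Z(0)\ne X_2$. By (R5), $\bar Z(-1)\prec\bar X_2(1)$. By (R1), there is $\eps>0$ such that $\bar Y_n(t_n-1)+\eps\prec\bar X_2(1)$ for all large $n$. On the other hand, (R2) and (R1) give $\bar X_1(-1)-\eps\prec\bar Y_n(0)$ for large $n$. Applying (R3) and then (R4) to the last relation, we obtain
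\[
\bar X_1(-1)\prec\bar Y_n(t_n-1)+\eps\prec\bar X_2(1).
\]
This again contradicts the achronality of $\Gamma$.
\end{proof}

\section{Topological dynamics around the Aubry set}\label{S5}

This section proves Theorem \ref{T1}. The facts $\tM\ne\emptyset$ and $\tS\subseteq\tA$, like the closedness of $\tN$, go back to \cite{WWY4}; we reprove them along the way.

\subsection{Mather set and recurrence}

\begin{lemma}\label{Kv}
For $v\in\cS_-\cup\cS_+$, the union $K_v$ of the complete orbits with trace in $\Gamma_v$ is a non-empty compact invariant subset of $\tN$.
\end{lemma}

\begin{proof}
The set $K_v$ is invariant, and it lies in $\tN$ by Lemma \ref{dict}(1). Since $v$ is fixed by $T^-_{2n}$ or by $T^+_{2n}$, there is a minimizing orbit $X_n$ on $[-n,n]$ with $\bar X_n(\pm n)\in\Gamma_v$. For $|t|<n$, let $c$ be the point of $\Gamma_v$ over $x_n(t)$. By (R2), we would have $\bar X_n(-n)\prec c$ if $\bar X_n(t)$ were below $c$, and $c\prec\bar X_n(n)$ if it were above $c$. So the trace of $X_n$ lies in $\Gamma_v$. Now (R6) and a diagonal argument give a point of $K_v$. Applied to a sequence of orbits in $K_v$, they show that $K_v$ is compact.
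\end{proof}

By the Krylov--Bogolyubov theorem, $K_v$ carries an invariant probability measure. Hence
\begin{equation}\label{MK}
\tM\cap K_v\ne\emptyset\qquad\text{for all }v\in\cS_-\cup\cS_+,
\end{equation}
and $\tM\ne\emptyset$ because $\cS_-\ne\emptyset$. By the Poincar\'e recurrence theorem, the points that are both forward and backward recurrent are dense in the support of any invariant probability measure on $\tN$. Thus $\tM\subseteq\cl(\tN\cap\tR)$.

\subsection{Recurrence and strong staticity}

\begin{lemma}\label{rec}
The orbit of a backward recurrent point $X\in\tN$ is strongly static.
\end{lemma}

\begin{proof}
Let $X(\tau_n)\to X$ with $\tau_n\to-\infty$, and fix $s,t\in\R$ and $\eps>0$. By (R2), $\bar X(s)-\eps\prec\bar X(s+1)$. By (R1), $\bar X(s)-\eps\prec\bar X(s+1+\tau_n)$ for large $n$. Once $s+1+\tau_n<t$, (R3) gives $\bar X(s)-\eps\prec\bar X(t)$, and Lemma \ref{dict}(3) applies.
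\end{proof}

Backward recurrence is the case considered in \cite{NW}. Forward recurrence reduces to it by a standard argument. Let $X\in\tN$ satisfy $X(\tau_n)\to X$ with $\tau_n\to+\infty$, and let $K\subseteq\tN$ be the closure of its orbit. With $d$ a distance on $T^*M\times\R$, the sets
\[
G_k:=\{Y\in K\mid d(Y(-t),Y)<1/k\text{ for some }t>k\}
\]
are open in $K$. They are dense, since $X(s)$ is the limit of the points $X(s+\tau_n)$, which lie in $G_k$ for large $n$. By Baire's theorem, backward recurrent points are dense in $K$, so $X\in\tS$.

As $\tS$ is closed, we conclude that $\cl(\tN\cap\tR)\subseteq\tS$.

\subsection{Strong staticity and non-wandering property}

Let $X=(x,p,u)$ lie on a strongly static orbit, and put $b=\bar X$. For every $\eps>0$ and $n\ge1$ we have $b-\eps\prec\bar X(-n)\preceq_nb$. By (R3),
\begin{equation}\label{long}
b-\eps\prec_tb\qquad\text{for arbitrarily large }t.
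\end{equation}
Since $b\not\prec b$, there are $t_n\to+\infty$ with $u-1/n<h^b(x,t_n)\le u$. Lemma \ref{crit}, with $b_n=b$ and with the trace of the orbit as $\Gamma$, gives $X\rightsquigarrow X$. Both $\tN$ and $\tO$ are closed, so $\tS\subseteq\tN\cap\tO$.

It remains to show that $\tN\cap\tO\subseteq\tA$. Let $X\in\tN$, and let $Y_n\to X$ and $Y_n(t_n)\to X$ with $t_n\to+\infty$. For each $r\in\R$, the points $Y_n(r)$ and $Y_n(t_n+r)$ are defined for large $n$ and tend to $X(r)$. Fix $s,t\in\R$ and $\eps>0$. By (R2) and (R1), for large $n$,
\[
\bar X(s)-\eps\prec\bar Y_n(s+1),\qquad \bar Y_n(t_n+t-1)\prec\bar X(t)+\eps.
\]
Once $t_n+t-1>s+1$, (R3) gives $\bar X(s)-\eps\prec\bar X(t)+\eps$, and (R4) gives $\bar X(s)\prec\bar X(t)+2\eps$. By Lemma \ref{dict}(2), $X\in\tA$. Theorem \ref{T1} is proved. \qed

\section{Strictly increasing case}\label{S6}

From now on we assume (H1), (H2), (H3') and (A). We use the following background from \cite{WWY2} (see Theorems 1.2 and 1.3 there).

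\begin{proposition}\label{strict}
The set $\cS_-$ has exactly one element $u_-$. The set $\cS_+$ is non-empty, and $v\le u_-$ for every $v\in\cS_+$. The trace of every static orbit lies in $\Gamma_{u_-}$.
\end{proposition}

\subsection{The structure of $\cS_+$}

The solutions in the next lemma are those of \cite[Section 6.1]{NW}. Writing them as suprema makes the fixed point property immediate.

\begin{lemma}\label{mb}
Let $b=(y,u_-(y))$ lie on the trace of a strongly static orbit, and let $m_b:=\sup_{t>0}h^b(\cdot,t)$. Then $m_b=\limsup_{t\to+\infty}h^b(\cdot,t)$, and $m_b$ is the least element of $\{v\in\cS_+\mid v(y)=u_-(y)\}$. As $b$ varies, these functions are uniformly bounded and equi-Lipschitz.
\end{lemma}

\begin{proof}
If $v\in\cS_-\cup\cS_+$ and $b\in\Gamma_v$, then $m_b\le v$ because $\Gamma_v$ is achronal. In particular $h^b(\cdot,1)\le m_b\le u_-$, which gives the uniform bound. By \eqref{sst} with $s=t$, we have $m_b(y)=u_-(y)$.

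If $u<m_b(x)$, then $(x,u)\prec b$, so $(x,u)\prec b-\eps$ for some $\eps>0$ by (R1). By \eqref{long} and (R3), $(x,u)\prec_tb$ for arbitrarily large $t$. Hence $m_b=\sup_{t>\tau}h^b(\cdot,t)$ for every $\tau>0$, which proves the first claim. By Proposition \ref{facts}(4),(5),
\[
m_b(x)=\sup_{t>0}h^b(x,t+\tau)=\sup_{z\in M}\sup_{t>0}h^{z,h^b(z,t)}(x,\tau)=\sup_{z\in M}h^{z,m_b(z)}(x,\tau).
\]
With $\tau=1$, this gives a Lipschitz constant for $m_b$ that does not depend on $b$. For general $\tau$, it says that $T^+_\tau m_b=m_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Maximal totally ordered subsets of $\cS_+$ exist by Zorn's lemma. Let $\mathcal Z$ be any of them. For $v\in\mathcal Z$, the set $\tM\cap K_v$ is compact and invariant, and it is non-empty by \eqref{MK}. These sets are nested. Indeed, orbits in $\tM\subseteq\tA$ have their traces in $\Gamma_{u_-}$, and $v\le w\le u_-$ implies $\Gamma_v\cap\Gamma_{u_-}\subseteq\Gamma_w$.

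Their intersection is therefore non-empty, compact and invariant, so it contains a backward recurrent point $X_0$. Write $b=\bar X_0=(x_0,u_-(x_0))$. Then $x_0\in\mathcal M$, and $b\in\Gamma_v$ for all $v\in\mathcal Z$. By Lemmas \ref{rec} and \ref{mb}, $m_b\in\cS_+$ is a lower bound of $\mathcal Z$. By maximality, $\mathcal Z$ contains every $w\in\cS_+$ with $w\le m_b$. So $u^*:=m_b$ is the least element of $\mathcal Z$ and a minimal element of $\cS_+$. Lemma \ref{mb} gives the two formulas.
\end{proof}

\subsection{Existence of transitive orbits}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose points $b_n=(y_n,u_-(y_n))\to\bar X_2$ on traces of strongly static orbits. By Lemma \ref{mb}, we may assume that $m_{b_n}$ converges uniformly to a function $v$. By \eqref{semi} and Proposition \ref{facts}(4), $v\in\cS_+$. From $m_{b_n}(y_n)=u_-(y_n)$ we get $v(x_2)=u_-(x_2)$, so the hypothesis gives $v(x_1)=u_-(x_1)=u_1$.

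Thus $m_{b_n}(x_1)\to u_1$, and by Lemma \ref{mb} there are $t_n>n$ with $h^{b_n}(x_1,t_n)\to u_1$. Since $X_1,X_2\in\tA$, Lemma \ref{crit} applies with $\Gamma=\Gamma_{u_-}$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{example}}\label{App}

The Hamiltonian is a two-dimensional variant, with a variable discount rate, of the example on the circle studied in \cite{WWY4,NW}. Let $M=(\R/2\pi\mathbb Z)\times(\R/10\mathbb Z)$ with the flat metric, and write its points as $z=(x,y)$. Using a cutoff in $y$, choose a smooth vector field $V$ on $M$ and a smooth function $\beta:M\to[1,5]$ such that, on the strip $|y|\le4$,
\[
V=(\sin x\cos y,\ -\cos x\sin y-3y),\qquad \beta=3+2\cos x\,\frac{\sin y}{y}.
\]
Define
\[
H(z,p,u):=\beta(z)u+\tfrac12|p|^2+p\cdot V(z),\quad\text{so that}\quad L=\tfrac12|\dot z-V(z)|^2-\beta(z)u.
\]
Then (H1), (H2) and (H3') hold. The zero function solves $H(z,Du,u)=0$, so (A) holds and $u_-=0$. Every integral curve $z(\cdot)$ of $V$ gives a complete orbit $(z(t),0,0)$ with trace in $\Gamma_{u_-}$. By Lemma \ref{dict}(1),
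\[
X_*:=(z_*,0,0)\in\tN,\qquad\text{where } z_*:=(\pi/2,0).
\]

\subsection{The point $X_*$ is a limit of periodic points}

On the strip, $\phi:=\frac32y^2$ is a second classical solution:
\[
H(z,D\phi,\phi)=\Big(\tfrac92y^2+3y\cos x\sin y\Big)+\tfrac92y^2-\Big(3y\cos x\sin y+9y^2\Big)=0.
\]
Differentiating this identity shows that $(z(t),D\phi(z(t)),\phi(z(t)))$ solves \eqref{CH} whenever $z(\cdot)$ is an integral curve, within the strip, of
\[
W:=V+D\phi=(\sin x\cos y,\ -\cos x\sin y).
\]
The function $\sin x\sin y$ is a first integral of $W$. In the square $(0,\pi)^2$, its level sets with values in $(0,1)$ are compact regular curves on which $W$ does not vanish, so they consist of periodic orbits. Hence the points
\[
\big((\pi/2,y),\ (0,3y),\ \tfrac32y^2\big),\qquad 0<y<\pi/2,
\]
are periodic for $\Phi_t$. They tend to $X_*$ as $y\to0$.

\subsection{The point $X_*$ is not in $\tS$}

On the strip, let $F:=\cos x+y^2$. Where $F\le\frac12$ we have $y^2\le\frac32$, hence $\cos y\ge\frac14$, and
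\begin{align*}
DF\cdot V&=-\sin^2x\cos y-2y\cos x\sin y-6y^2\\
&\le-\tfrac14\sin^2x-4y^2\le-\tfrac14|DF|^2.
\end{align*}
Choose a smooth $\chi:\R\to\R$ with $0\le\chi'\le\frac12$, $\chi'(0)>0$ and $\chi=0$ on $[\frac12,+\infty)$. Then $f:=\chi\circ F$ extends by zero to a smooth function on $M$, and $Df\cdot V+\frac12|Df|^2\le0$. Consequently, for every tangent vector $\xi$,
\begin{equation}\label{lyap}
Df\cdot\xi\le Df\cdot V+\tfrac12|Df|^2+\tfrac12|\xi-V|^2\le\tfrac12|\xi-V|^2.
\end{equation}

Consider any orbit on $[0,T]$ with $u(T)=0$. By \eqref{along}, the function $u(t)\exp\int_0^t\beta(z(\tau))\,d\tau$ is non-decreasing, so $u\le0$ on $[0,T]$. Then \eqref{along} and \eqref{lyap} give
\[
\dot u\ge\tfrac12|\dot z-V|^2\ge\frac{d}{dt}f(z(t)),
\]
whence $u(0)\le f(z(0))-f(z(T))$. Applied to minimizing orbits, this yields
\begin{equation}\label{bound}
h^{z',0}(z,T)\le f(z)-f(z')\qquad\text{for all }z,z'\in M,\ T>0.
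\end{equation}

Now take a strongly static orbit. It is static by Theorem \ref{T1}, so $u\equiv0$ by Proposition \ref{strict}, and then $\dot z=V(z)$ by \eqref{along}. By \eqref{sst} and \eqref{bound}, $0\le f(z(s))-f(z(t))$ for all $s,t\in\R$. So $f$ is constant along the orbit, that is, $Df\cdot V=0$ along it. By continuity, $Df\cdot V$ vanishes on the projection of $\tS$ to $M$. But $(Df\cdot V)(z_*)=-\chi'(0)<0$. Therefore $X_*\notin\tS$. \qed

\begin{thebibliography}{99}

\bibitem{CDI} G. Contreras, J. Delgado and R. Iturriaga, \emph{Lagrangian flows: the dynamics of globally minimizing orbits II}, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 155--196.

\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, \emph{On the dynamics of contact Hamiltonian systems II: Variational construction of asymptotic orbits}, arXiv:2501.01279.

\bibitem{Mn} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 141--153.

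\bibitem{MS} S. Mar\`o and A. Sorrentino, \emph{Aubry-Mather theory for conformally symplectic systems}, Comm. Math. Phys. \textbf{354} (2017), 775--808.

\bibitem{Mi1} E. Minguzzi, \emph{Non-imprisonment conditions on spacetime}, arXiv:0712.3949.

\bibitem{Mi2} E. Minguzzi, \emph{Causality of spacetimes admitting a parallel null vector and weak KAM theory}, arXiv:1211.2685.

\bibitem{NW} P. Ni and L. Wang, \emph{Aubry-Mather theory for contact Hamiltonian systems III}, arXiv:2312.03412.

\bibitem{Pen} R. Penrose, \emph{Techniques of Differential Topology in Relativity}, SIAM, Philadelphia, 1972.

\bibitem{SWY} X. Su, L. Wang and J. Yan, \emph{Weak KAM theory for Hamilton-Jacobi equations depending on unknown functions}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 6487--6522.

\bibitem{WWY} K. Wang, L. Wang and J. Yan, \emph{Implicit variational principle for contact Hamiltonian systems}, Nonlinearity \textbf{30} (2017), 492--515.

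\bibitem{WWY1} K. Wang, L. Wang and J. Yan, \emph{Variational principle for contact Hamiltonian systems and its applications}, J. Math. Pures Appl. \textbf{123} (2019), 167--200; arXiv:1702.04451.

\bibitem{WWY2} K. Wang, L. Wang and J. Yan, \emph{Aubry-Mather theory for contact Hamiltonian systems}, Comm. Math. Phys. \textbf{366} (2019), 981--1023; arXiv:1801.05612.

\bibitem{WWY4} K. Wang, L. Wang and J. Yan, \emph{Aubry-Mather theory for contact Hamiltonian systems II}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 555--595; arXiv:2107.07088.

\end{thebibliography}

\end{document}
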